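\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\mathrm d}

\title[Schatten criteria for composition operator differences]%
{A short proof of the Schatten and weak Schatten criteria for composition operator differences on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ai and Yang recently determined when a difference of two composition operators on a standard weighted Bergman space lies in a Schatten or weak Schatten class.
We give a short, self-contained proof of both criteria, including the two-sided (quasi-)norm estimates.
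One argument covers both classes and every exponent $p>0$.
For necessity, a dimension count controls the symbol of larger modulus at each point, and the triangle inequality then controls the other symbol.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Write $\D$ for the open unit disk.
Each holomorphic map $\varphi:\D\to\D$ acts on holomorphic functions through the composition operator $C_\varphi f=f\circ\varphi$; see \cite{CowenMacCluer} for the general theory.
On Bergman spaces, the size of a difference $C_\varphi-C_\psi$ is governed by the pseudohyperbolic distance between $\varphi$ and $\psi$.
Moorhouse \cite{Moorhouse} used this distance to describe the compact differences, and Saukko \cite{Saukko} and Koo and Wang \cite{KooWang} obtained criteria of Carleson measure type.

The Hilbert--Schmidt differences were identified by Choe, Hosokawa and Koo \cite{ChoeHosokawaKoo}.
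As reported in \cite[Section~1]{AiYang}, Choe, Choi, Koo and Park found a condition on local averages that is sufficient for membership in the Schatten class $S_p$ for all $p>0$ and necessary for $p\geq2$.
Differences of weighted composition operators are treated in \cite{DuTongYang,HuYang}.
Ai and Yang \cite{AiYang} settled necessity for $0<p<2$ and obtained the corresponding criterion for weak Schatten classes.
To our knowledge, theirs is the only earlier proof of these two results.
The purpose of this note is to give a simpler one.

We first fix the spaces and ideals.
Let $\dd A$ be normalized area measure on $\D$, let $\alpha>-1$, and set $\dd A_\alpha(z)=(\alpha+1)(1-|z|^2)^\alpha\dd A(z)$.
The Bergman space $A_\alpha^2$ is the closed subspace of holomorphic functions in $L^2(\dd A_\alpha)$, and composition operators are bounded on it.
A compact operator $T$ between Hilbert spaces, with singular values $s_1(T)\geq s_2(T)\geq\cdots$, lies in $S_p$ if $(s_n(T))\in\ell^p$ and in $S_{p,\infty}$ if $(s_n(T))\in\ell^{p,\infty}$.
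Here
\[
\|x\|_{\ell^{p,\infty}}=\sup_{t>0}t\,\#\{j:|x_j|>t\}^{1/p}.
\]
The (quasi-)norm of $T$ is that of its singular value sequence, so $\|T\|_{S_{p,\infty}}=\sup_n n^{1/p}s_n(T)$.

For $a,b\in\D$ and $r>0$, write
\[
\rho(a,b)=\left|\frac{a-b}{1-\overline ab}\right|,\qquad
d(a,b)=\operatorname{arctanh}\rho(a,b),\qquad
B(a,r)=\{z\in\D:d(a,z)<r\}.
\]
An $r$-lattice is a set $\{a_j\}\subset\D$ that is maximal subject to $d(a_i,a_j)\geq r$ for $i\neq j$.
Given holomorphic self-maps $\varphi,\psi$ of $\D$, let $D=C_\varphi-C_\psi$ and $\rho_z=\rho(\varphi(z),\psi(z))$.
The joint pullback measure and its local densities are
\[
\mu(E)=\int_\D\rho_z^2\bigl(\mathbf1_E(\varphi(z))+\mathbf1_E(\psi(z))\bigr)\,\dd A_\alpha(z),
\qquad
m_j=\frac{\mu(B(a_j,r))}{(1-|a_j|^2)^{\alpha+2}}.
\]
Constants denoted by $C$, or implicit in $\lesssim$ and $\asymp$, depend only on $\alpha$, $p$, $r$, and any parameter shown as a subscript.

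We prove the following two statements, which are Theorems~1.1 and~1.2 of \cite{AiYang}.
The first is stated there for $0<p<2$; we include the previously known range $p\geq2$.

\begin{theorem}\label{thm:strong}
Suppose that $\alpha>-1$, $p>0$, $r>0$, and that $\{a_j\}$ is an $r$-lattice.
For holomorphic self-maps $\varphi,\psi$ of $\D$, the operator $C_\varphi-C_\psi$ belongs to $S_p(A_\alpha^2)$ exactly when $(m_j^{1/2})\in\ell^p$, and then
\[
\|C_\varphi-C_\psi\|_{S_p}\asymp\|(m_j^{1/2})\|_{\ell^p}
\]
with constants depending only on $\alpha$, $p$, and $r$.
\end{theorem}

\begin{theorem}\label{thm:weak}
Under the same hypotheses, $C_\varphi-C_\psi$ belongs to $S_{p,\infty}(A_\alpha^2)$ exactly when $(m_j^{1/2})\in\ell^{p,\infty}$, and then
\[
\|C_\varphi-C_\psi\|_{S_{p,\infty}}\asymp\|(m_j^{1/2})\|_{\ell^{p,\infty}}
\]
with constants depending only on $\alpha$, $p$, and $r$.
\end{theorem}

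The difficult direction is necessity for small $p$.
In \cite{AiYang}, it is proved by separating close pairs of image points from distant ones and splitting the lattice into sparse sequences.
The proof then uses two interpolation constructions, the Araki--Lieb--Thirring inequality for sparse matrices, and absorption of error terms on a sufficiently fine lattice.

We replace these steps by two observations.
Let $u(z)$ be whichever of $\varphi(z),\psi(z)$ has larger modulus, and let $v(z)$ be the other.
First, the operator obtained by restricting $Df$ to the set $u^{-1}(B(a_j,r))$ attains its norm, up to a constant, at an explicit test function.
A subspace of dimension $n$ can capture a fixed portion of only $O(n)$ of these test functions.
Hence the singular values of $D$ control the part of $\mu$ that comes from $u$.
Second, the part that comes from $v$ requires no further study of $D$, because
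\[
|f\circ v|\leq|f\circ u|+|Df|.
\]

Several supporting ingredients are known.
Testing on two functions at each lattice point is taken from \cite[Lemma~2.4]{AiYang}.
Proposition~\ref{prop:embedding} is Luecking's theorem on Toeplitz operators \cite{Luecking} together with its weak version, for which see El-Fallah and El Ibbaoui \cite{ElFallahElIbbaoui}.
The trace estimates in \cite[Section~4]{ElFallahElIbbaoui} already avoid off-diagonal kernel bounds, and they contain a geometric majorant like the one in Lemma~\ref{lem:upper}.
Counting vectors by the trace of a projection, as in Lemma~\ref{lem:lower}, is familiar from density theorems for frames; see \cite{RamanathanSteger}.
We prove everything that we use, apart from the min--max principle and the basic facts recalled in Section~\ref{sec:kernels}.

Section~\ref{sec:local} contains the function-theoretic estimates.
Section~\ref{sec:singular} gives a lower and an upper bound for singular values.
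Section~\ref{sec:proofs} applies them to $D$ and proves both theorems.

\section{Kernels and pointwise estimates}
\label{sec:local}

\subsection{Kernels and lattices}
\label{sec:kernels}

From now on, the lattice is fixed, and
\[
H=A_\alpha^2,\qquad \beta=\alpha+2,\qquad \Delta(a)=1-|a|^2,\qquad B_j=B(a_j,r).
\]
We begin with some standard facts; see \cite[Chapter~4]{Zhu}.
For $c\in\D$, let
\[
\sigma_c(z)=\frac{c-z}{1-\overline cz},\qquad
k_c(z)=\frac{\Delta(c)^{\beta/2}}{(1-\overline cz)^\beta},\qquad
U_cf=k_c\cdot(f\circ\sigma_c).
\]
The map $\sigma_c$ is an involution of $\D$ preserving $\rho$.
The function $k_c$ is the normalized reproducing kernel of $H$, so that
\begin{equation}\label{eq:evaluation}
|f(c)|\leq\Delta(c)^{-\beta/2}\|f\|,\qquad f\in H.
\end{equation}
The operator $U_c$ is a unitary involution of $H$, and a change of variables gives
\begin{equation}\label{eq:change}
\int_{B(0,R)}|U_cf|^2\,\dd A_\alpha=\int_{B(c,R)}|f|^2\,\dd A_\alpha,\qquad R>0.
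\end{equation}
For $a\in B(c,R)$, one has
\begin{equation}\label{eq:comparable}
\Delta(a)\asymp_R\Delta(c),\qquad |k_c(a)|\asymp_R\Delta(c)^{-\beta/2}.
\end{equation}
The disks $B_j$ cover $\D$ by maximality of the lattice.
Since the disks $B(a_j,r/2)$ are disjoint, comparison of hyperbolic areas shows that no point lies in more than $C_R$ of the disks $B(a_j,R)$.

For integers $l\geq0$, define local Taylor coefficients and test functions by
\[
(U_{a_j}f)(\zeta)=\sum_{l\geq0}c_{j,l}(f)\zeta^l,\qquad
g_{j,l}=U_{a_j}(\zeta^l)=\sigma_{a_j}^{\,l}\,k_{a_j}.
\]
The monomials are orthogonal in $H$ and have norm at most one.
Therefore
\begin{equation}\label{eq:pairing}
0<\|g_{j,l}\|\leq1,\qquad
\langle f,g_{j,l}\rangle=\|g_{j,l}\|^2\,c_{j,l}(f).
\end{equation}

\begin{lemma}\label{lem:bessel}
For $0<\theta<1$ and $f\in H$,
\begin{equation}\label{eq:coefficients}
\sum_j\sum_{l\geq0}\theta^{2l}|c_{j,l}(f)|^2\leq C_\theta\|f\|^2.
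\end{equation}
In particular,
\begin{equation}\label{eq:bessel}
\sum_j\bigl(|\langle f,g_{j,0}\rangle|^2+|\langle f,g_{j,1}\rangle|^2\bigr)\lesssim\|f\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\{\zeta:\theta<|\zeta|<\sqrt\theta\}$ and $R=\operatorname{arctanh}\sqrt\theta$.
Orthogonality of the monomials on $G$ and \eqref{eq:change} give
\[
A_\alpha(G)\sum_{l\geq0}\theta^{2l}|c_{j,l}(f)|^2
\leq\int_G|U_{a_j}f|^2\,\dd A_\alpha
\leq\int_{B(a_j,R)}|f|^2\,\dd A_\alpha.
\]
Summing over $j$ and using bounded overlap proves \eqref{eq:coefficients}.
For \eqref{eq:bessel}, take $\theta=1/2$ and apply \eqref{eq:pairing}.
\end{proof}

\subsection{Differences of values}

For $f\in H$, put $f^\sharp(a)=\sup_{B(a,1)}|f|$.
Estimates of the first two kinds below are well known; compare \cite[Proposition~3.5]{ChoeHosokawaKoo} and the proof of \cite[Lemma~5.2]{AiYang}.
The third is a version of \cite[Lemma~2.4]{AiYang}.

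\begin{lemma}\label{lem:differences}
Let $f\in H$ and $a,b\in\D$. Then
\begin{align}
|f(a)-f(b)|&\leq3\rho(a,b)\max\{f^\sharp(a),f^\sharp(b)\},
\label{eq:schwarz}\\
|f(a)-f(b)|&\lesssim\rho(a,b)\Delta(a)^{-\beta/2}\|f\|
&&\text{if }|b|\leq|a|,
\label{eq:one-sided}\\
\rho(a,b)\Delta(a_j)^{-\beta/2}&\lesssim\sum_{l=0}^1|g_{j,l}(a)-g_{j,l}(b)|
&&\text{if }a\in B_j.
\label{eq:test}
\end{align}
\end{lemma}

\begin{proof}
If $\rho(a,b)\geq2/3$, then \eqref{eq:schwarz} follows from the triangle inequality.
Otherwise, note that $|f\circ\sigma_a-f(a)|\leq2f^\sharp(a)$ on the disk $|\zeta|<2/3$, because $2/3<\tanh1$.
The Schwarz lemma at $\zeta=\sigma_a(b)$ now gives \eqref{eq:schwarz}.

By \eqref{eq:evaluation} and \eqref{eq:comparable}, $f^\sharp(w)\lesssim\Delta(w)^{-\beta/2}\|f\|$ for all $w\in\D$.
The right side increases with $|w|$, so \eqref{eq:schwarz} implies \eqref{eq:one-sided}.

For \eqref{eq:test}, write $\sigma=\sigma_{a_j}$ and $k=k_{a_j}$, so that $g_{j,0}=k$ and $g_{j,1}=\sigma k$.
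Then
\[
\bigl(\sigma(a)-\sigma(b)\bigr)k(a)
=\bigl(g_{j,1}(a)-g_{j,1}(b)\bigr)-\sigma(b)\bigl(g_{j,0}(a)-g_{j,0}(b)\bigr).
\]
Here $|\sigma(b)|<1$, $|k(a)|\asymp\Delta(a_j)^{-\beta/2}$ by \eqref{eq:comparable}, and
\[
|\sigma(a)-\sigma(b)|
=\rho(a,b)\bigl|1-\overline{\sigma(a)}\sigma(b)\bigr|
\geq(1-\tanh r)\rho(a,b).\qedhere
\]
\end{proof}

\section{Singular value estimates}
\label{sec:singular}

\subsection{Counting functions}

To treat both theorems together, let $X$ stand for either $\ell^p$ or $\ell^{p,\infty}$.
Let $S_X$ be the corresponding class of operators, and write $\|T\|_X=\|(s_n(T))\|_X$.

For a nonnegative sequence $x$ and $t>0$, put $n(t;x)=\#\{j:x_j>t\}$.
Then
\begin{equation}\label{eq:distribution}
\|x\|_{\ell^p}^p=p\int_0^\infty t^{p-1}n(t;x)\,\dd t,\qquad
\|x\|_{\ell^{p,\infty}}^p=\sup_{t>0}t^pn(t;x).
\end{equation}
In both cases, $\|x\|_X^p$ is a monotone, positively homogeneous and countably subadditive functional of $n(\,\cdot\,;x)$.
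It will therefore suffice to compare counting functions.

For a bounded operator $T$ from $H$ to a Hilbert space, let $n(t;T)$ be the least dimension of a closed subspace $V\subset H$ such that
\begin{equation}\label{eq:minmax}
\|Tf\|\leq t\|f\|\qquad\text{for all }f\perp V.
\end{equation}
The min--max principle says that $T$ is compact if and only if $n(t;T)<\infty$ for every $t>0$, and that in this case $n(t;T)=\#\{i:s_i(T)>t\}$.

\subsection{A lower estimate}

The next lemma is valid in any Hilbert space.
Its hypotheses say that $T$ dominates operators $T_j$ of norm about $x_j$, and that $T_j$ attains its norm at $g_j$ up to a constant.

\begin{lemma}\label{lem:lower}
Let $T$ be a compact operator and $T_j$ bounded operators from $H$ to Hilbert spaces.
Let $x_j\geq0$, and let $g_j\in H$ satisfy $\|g_j\|\leq1$.
Suppose that there are $L,M>0$ such that, for all $f\in H$ and all $j$,
\[
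\sum_i|\langle f,g_i\rangle|^2\leq M\|f\|^2,\qquad
\|T_jf\|\leq\|Tf\|,\qquad
\|T_j\|\leq Lx_j,\qquad
x_j\leq L\|T_jg_j\|.
\]
Then
\begin{equation}\label{eq:lower}
n(2Lt;x)\leq4L^4M\,n(t;T),\qquad t>0.
\end{equation}
Consequently, $\|x\|_X\leq2L(4L^4M)^{1/p}\|T\|_X$.
\end{lemma}

\begin{proof}
Take $V$ as in \eqref{eq:minmax}, of dimension $N=n(t;T)$, and let $P$ be the orthogonal projection onto $V$.
For every $j$,
\[
\frac{x_j}L\leq\|T_jg_j\|
\leq\|T_jPg_j\|+\|T(I-P)g_j\|
\leq Lx_j\|Pg_j\|+t.
\]
Thus $x_j>2Lt$ forces $\|Pg_j\|>1/(2L^2)$.
If $e_1,\dots,e_N$ is an orthonormal basis of $V$, it follows that
\[
\frac{n(2Lt;x)}{4L^4}
\leq\sum_j\|Pg_j\|^2
=\sum_{i=1}^N\sum_j|\langle e_i,g_j\rangle|^2
\leq MN.
\]
This is \eqref{eq:lower}, and the norm estimate follows from \eqref{eq:distribution}.
\end{proof}

\subsection{An upper estimate and embeddings}

For a finite positive Borel measure $\omega$ on $\D$, define the sequence $x(\omega)$ by
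\[
x_j(\omega)=\Delta(a_j)^{-\beta/2}\,\omega(B_j)^{1/2}.
\]
In particular, $x(\mu)=(m_j^{1/2})$.
The upper estimate comes from Taylor expansion at the lattice points, a device also used in \cite[Section~4.3]{AiYang}.

\begin{lemma}\label{lem:upper}
Suppose that $x(\omega)\in X$, and that a linear map $T$ from $H$ to a Hilbert space satisfies
\[
\|Tf\|^2\leq\int_\D(f^\sharp)^2\,\dd\omega,\qquad f\in H.
\]
Then $T\in S_X$ and $\|T\|_X\lesssim\|x(\omega)\|_X$.
\end{lemma}

\begin{proof}
Write $x=x(\omega)$, and define $\theta\in(0,1)$ by $\theta^3=\tanh(r+1)$.
If $w\in B(a_j,r+1)$, then $|\sigma_{a_j}(w)|<\theta^3$ and $f(w)=k_{a_j}(w)\,(U_{a_j}f)(\sigma_{a_j}(w))$.
Hence \eqref{eq:comparable} and the Cauchy--Schwarz inequality give, for $a\in B_j$,
\[
f^\sharp(a)^2
\lesssim\Delta(a_j)^{-\beta}\Bigl(\sum_{l\geq0}\theta^{3l}|c_{j,l}(f)|\Bigr)^2
\lesssim\Delta(a_j)^{-\beta}\sum_{l\geq0}\theta^{4l}|c_{j,l}(f)|^2.
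\]
Since the disks $B_j$ cover $\D$, we obtain
\begin{equation}\label{eq:diagonal}
\|Tf\|^2\lesssim\sum_j\sum_{l\geq0}(\theta^lx_j)^2\cdot\theta^{2l}|c_{j,l}(f)|^2.
\end{equation}
The sequence $x$ is bounded, so $T$ is bounded by \eqref{eq:coefficients}.

Fix $t>0$, and let $V$ be the closed span of those $g_{j,l}$ for which $\theta^lx_j>t$.
If $f\perp V$, the corresponding coefficients $c_{j,l}(f)$ vanish by \eqref{eq:pairing}.
Then \eqref{eq:diagonal} and \eqref{eq:coefficients} give $\|Tf\|\leq Ct\|f\|$.
Therefore
\[
n(Ct;T)\leq\sum_{l\geq0}n(t;\theta^lx).
\]
The sum is finite because $n(t;\theta^lx)\leq t^{-p}\theta^{lp}\|x\|_X^p$, so $T$ is compact.
Finally, \eqref{eq:distribution} yields $\|T\|_X^p\leq C^p\sum_{l\geq0}\theta^{lp}\|x\|_X^p$.
\end{proof}

The two lemmas recover the known criterion for the embedding $J_\omega:H\to L^2(\omega)$, $J_\omega f=f$.

\begin{proposition}\label{prop:embedding}
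One has $J_\omega\in S_X$ if and only if $x(\omega)\in X$, and then $\|J_\omega\|_X\asymp\|x(\omega)\|_X$.
\end{proposition}

\begin{proof}
Since $|f|\leq f^\sharp$, sufficiency and the upper bound follow from Lemma~\ref{lem:upper}.
Conversely, suppose that $J_\omega\in S_X$, and put $T_jf=\mathbf1_{B_j}f\in L^2(\omega)$.
Clearly $\|T_jf\|\leq\|J_\omega f\|$, while \eqref{eq:evaluation} and \eqref{eq:comparable} give
\[
\|T_j\|\lesssim x_j(\omega)\lesssim\|T_jk_{a_j}\|.
\]
In view of \eqref{eq:bessel}, Lemma~\ref{lem:lower} applies with $T=J_\omega$ and $g_j=g_{j,0}=k_{a_j}$.
\end{proof}

\section{Necessity and sufficiency}
\label{sec:proofs}

We order the two symbols pointwise by modulus.
Define Borel maps $u,v:\D\to\D$ by
\[
(u(z),v(z))=
\begin{cases}
(\varphi(z),\psi(z)),&|\varphi(z)|\geq|\psi(z)|,\\
(\psi(z),\varphi(z)),&|\varphi(z)|<|\psi(z)|.
\end{cases}
\]
Then $|v|\leq|u|$, $\rho(u(z),v(z))=\rho_z$, and $|Df|=|f\circ u-f\circ v|$.
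The part of $\mu$ that comes from $u$ is the measure
\[
\nu(E)=\int_{u^{-1}(E)}\rho_z^2\,\dd A_\alpha(z).
\]

\begin{proposition}\label{prop:larger}
If $D\in S_X$, then $\|x(\nu)\|_X\lesssim\|D\|_X$.
\end{proposition}

\begin{proof}
Put $\Omega_j=u^{-1}(B_j)$ and $T_jf=\mathbf1_{\Omega_j}Df\in L^2(\dd A_\alpha)$, so that $\|T_jf\|\leq\|Df\|$.
For $z\in\Omega_j$, apply \eqref{eq:one-sided} and \eqref{eq:test} with $a=u(z)$ and $b=v(z)$.
Since $\Delta(u(z))\asymp\Delta(a_j)$, they give, for every unit vector $f\in H$,
\[
|Df(z)|\lesssim\rho_z\Delta(a_j)^{-\beta/2}\lesssim|Dg_{j,0}(z)|+|Dg_{j,1}(z)|.
\]
The norm of the middle function in $L^2(\Omega_j,\dd A_\alpha)$ is exactly $x_j(\nu)$.
Hence
\[
\|T_j\|\lesssim x_j(\nu)\lesssim\|T_jg_j\|,
\]
where $g_j\in\{g_{j,0},g_{j,1}\}$ is chosen to make $\|T_jg_j\|$ as large as possible.
By \eqref{eq:pairing} and \eqref{eq:bessel}, the vectors $g_j$ meet the remaining hypotheses of Lemma~\ref{lem:lower}.
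That lemma, with $T=D$, proves the assertion.
\end{proof}

It remains to pass from $\nu$ to $\mu$ and to record the converse.

\begin{proof}[Proof of Theorems~\ref{thm:strong} and~\ref{thm:weak}]
Suppose first that $D\in S_X$.
By Propositions~\ref{prop:embedding} and~\ref{prop:larger}, $J_\nu\in S_X$ and $\|J_\nu\|_X\lesssim\|D\|_X$.
Since $\rho_z\leq1$ and $|f\circ v|^2\leq2|f\circ u|^2+2|Df|^2$,
\begin{equation}\label{eq:triangle}
\int_\D|f|^2\,\dd\mu
=\int_\D\rho_z^2\bigl(|f(u(z))|^2+|f(v(z))|^2\bigr)\,\dd A_\alpha(z)
\leq3\|J_\nu f\|^2+2\|Df\|^2.
\end{equation}
Thus $J_\mu$ is bounded.
For $t>0$, choose subspaces of least dimension satisfying \eqref{eq:minmax} for $J_\nu$ and for $D$.
On the orthogonal complement of their sum, \eqref{eq:triangle} gives $\|J_\mu f\|\leq\sqrt5\,t\|f\|$.
Hence
\[
n(\sqrt5\,t;J_\mu)\leq n(t;J_\nu)+n(t;D).
\]
It follows that $J_\mu$ is compact and, by \eqref{eq:distribution}, that
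\[
\|J_\mu\|_X^p\leq5^{p/2}\bigl(\|J_\nu\|_X^p+\|D\|_X^p\bigr)\lesssim\|D\|_X^p.
\]
Proposition~\ref{prop:embedding} now gives $x(\mu)\in X$ and $\|x(\mu)\|_X\lesssim\|D\|_X$.

Suppose next that $x(\mu)\in X$.
By \eqref{eq:schwarz},
\[
\|Df\|^2
\leq9\int_\D\rho_z^2\bigl(f^\sharp(\varphi(z))^2+f^\sharp(\psi(z))^2\bigr)\,\dd A_\alpha(z)
=9\int_\D(f^\sharp)^2\,\dd\mu.
\]
Lemma~\ref{lem:upper}, applied to $D/3$, shows that $D\in S_X$ and $\|D\|_X\lesssim\|x(\mu)\|_X$.

Recall that $x(\mu)=(m_j^{1/2})$ and that all constants depend only on $\alpha$, $p$, and $r$.
The choice $X=\ell^p$ gives Theorem~\ref{thm:strong}, and the choice $X=\ell^{p,\infty}$ gives Theorem~\ref{thm:weak}.
\end{proof}

Holomorphy of the symbols served only to make $D$ an operator on $A_\alpha^2$.
The same proof gives both theorems for arbitrary Borel maps $\varphi,\psi:\D\to\D$, when $D$ is regarded as a map from $A_\alpha^2$ to $L^2(\dd A_\alpha)$.

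\end{document}
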